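\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\DeclareMathOperator{\lindisc}{lindisc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\ones}{ones}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Linear Discrepancy Is $\Pi_2$-Hard to Approximate\\ Within Every Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that approximating the linear discrepancy of a rational matrix is $\Pi_2$-hard for every constant factor. This was known for factors below $9/8$. Hence no constant factor admits an Arthur--Merlin protocol unless the polynomial hierarchy collapses. This answers a question of Manurangsi.
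\end{abstract}

\section{Introduction}

The linear discrepancy of a matrix $A$ is the error that one has to accept, in the worst case, when a vector $p\in[0,1]^n$ is replaced by a $0/1$ vector $q$ and $Ap$ is compared with $Aq$. It was introduced by Lov\'asz, Spencer and Vesztergombi \cite{LSV} and underlies many rounding algorithms.

Its computational complexity was studied much later. Li and Nikolov \cite{LN} showed that the decision problem is NP-hard and belongs to $\Pi_2$. Manurangsi \cite{Man} proved that it is $\Pi_2$-hard, even for approximation within $9/8-\varepsilon$. Bennett and Ly \cite{BL} obtained NP-hardness in large $\ell_p$ norms, again with factors below $9/8$.

If $q$ may be any integer vector, one obtains the covering radius of a lattice. In the maximum norm, this is $\Pi_2$-hard to approximate within $3/2-\varepsilon$ by a result of Haviv and Regev \cite{HR}; see \cite{Val} for the exact Euclidean problem. Here $\Pi_2$-hardness cannot be expected to go much further, because Guruswami, Micciancio and Regev \cite{GMR} gave an Arthur--Merlin protocol for the factor $2$. Manurangsi asked whether linear discrepancy has a similar barrier or is $\Pi_2$-hard for all constant factors. The question is raised again in \cite{BL}.

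We show that there is no such barrier. The main difficulty is to round \emph{every} vector $p$ in the positive instances, although each coordinate on the boundary of the cube can move in one direction only. We overcome it with the rounding step that Doerr and Fouz \cite{DF} used to compare discrepancies in different numbers of colors. In base $c$, a digit $d$ is rounded up on $d$ of $c$ color classes and down on the others, so that the errors cancel and only two neighboring values occur. We turn the $c$ classes into $c$ columns of the matrix. The cancellation makes these columns usable wherever $p$ lies, and the restriction to two values keeps the carries under control.

\section{Discrepancy and Complexity}

This section fixes the notation and collects the results that we use without proof. We write $[n]:=\{1,\dots,n\}$.

\subsection{Linear Discrepancy}

For $A\in\R^{m\times n}$, let
\[
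\lindisc(A):=\max_{p\in[0,1]^n}\ \min_{q\in\{0,1\}^n}\|A(p-q)\|_\infty .
\]
We say that column $i$ is \emph{on} if $q_i=1$ and \emph{off} otherwise. To \emph{flip} a column is to change its state.

\begin{theorem}[Beck, Fiala \cite{BF}]\label{tbf}
If all columns of $A\in\R^{m\times n}$ have $\ell_1$ norm at most $t$, then $\|A\chi\|_\infty\le 2t$ for some $\chi\in\{-1,1\}^n$.
\end{theorem}

The binary rounding argument of \cite{BS,LSV} extends this to arbitrary $p$. We need the well-known variant that also controls the sign of one further linear form.

\begin{lemma}\label{lonesided}
Let all columns of $A$ have $\ell_1$ norm at most $t$. For all $p\in[0,1]^n$ and $w\in\R^n$, there is a $q\in\{0,1\}^n$ with $\|A(p-q)\|_\infty\le 2t$ and $w\cdot(p-q)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $2^\ell p$ is integral for some $\ell\ge1$. Theorem~\ref{tbf} gives a vector $\chi$ with $\|A\chi\|_\infty\le2t$ that is $\pm1$ on the odd entries of $2^\ell p$ and zero elsewhere. Replacing $\chi$ by $-\chi$ if necessary, we have $w\cdot\chi\ge0$. Then $p':=p-2^{-\ell}\chi$ lies in $[0,1]^n$, and $2^{\ell-1}p'$ is integral. After $\ell$ such steps we reach a $0/1$ vector, with total error at most $2t\sum_{i\ge1}2^{-i}=2t$. A general $p$ is a limit of dyadic vectors, and one $q$ serves infinitely many of them.
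\end{proof}

\subsection{Tools from Complexity Theory}

All reductions are deterministic polynomial-time many-one reductions. We start from the $\Pi_2$-complete problem of deciding whether a sentence $\forall u\,\exists z\;\theta(u,z)$ is true, where $\theta$ is a Boolean formula; see \cite{AB}.

The first tool is the existence of PCPs of proximity. Given a Boolean circuit $\Phi(y,z)$, call $y$ \emph{valid} if $\Phi(y,z)=1$ for some $z$.

\begin{theorem}[\cite{BGHSV}; see also \cite{DR,Din}]\label{tpcpp}
For every $\varepsilon>0$ there are $\kappa>0$ and a polynomial-time algorithm that maps $\Phi(y,z)$ to a 3-CNF formula $\Psi(y,z')$ with the following properties. If $y$ is valid, then $\Psi(y,\cdot)$ is satisfiable. If $y$ differs from every valid string in more than an $\varepsilon$ fraction of its bits, then every $z'$ violates at least a $\kappa$ fraction of the clauses.
\end{theorem}

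The second is list decoding of Reed--Solomon codes.

\begin{theorem}[Guruswami, Sudan \cite{GS}]\label{tgs}
Let $\F$ be a finite field. Given $N$ points of $\F^2$, all polynomials of degree at most $n$ whose graph contains more than $\sqrt{nN}$ of them can be listed in time polynomial in $n$ and $|\F|$.
\end{theorem}

Finally, we use explicit expanders; see \cite{AB,Din}. For a function $f$ on the vertices of a regular multigraph, let $Wf(i)$ be the average of $f$ over the neighbors of $i$. Call the graph a \emph{$\lambda$-expander} if $\E(Wf-\E f)^2\le\lambda^2\,\E f^2$ for all $f$. Loops are allowed.

\begin{fact}\label{fexp}
For every $\lambda>0$ there is a $d$ such that, for all $N$, a $d$-regular $\lambda$-expander on $N$ vertices can be constructed in time polynomial in $N$.
\end{fact}

\section{Hardness for All Constant Factors}

Our aim is the following theorem.

\begin{theorem}\label{tmain}
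For every integer $C\ge9$, it is $\Pi_2$-hard to distinguish rational matrices with $\lindisc(A)\le9$ from those with $\lindisc(A)>C$.
\end{theorem}

In particular, if some constant-factor gap version of the problem lies in AM or in coAM, then $\mathrm{coNP}\subseteq\mathrm{AM}$, and the polynomial hierarchy collapses \cite{BHZ}.

The proof passes through a covering problem. A \emph{covering instance} consists of a finite set $P$ of \emph{positions}, positive integers $k,M,K$, and an indexed family $\cS$ of subsets of $J\times[M]$, where $J:=P\times[k]$. The members of $J$ are called \emph{groups}. A set of groups is \emph{$L$-light} if it contains at most $L$ groups at each position. It is a \emph{line} if it contains exactly one at each position. The instance is
\begin{itemize}
\item \emph{$L$-coverable} if for every $L$-light $D\subseteq J$, at most $K$ sets of $\cS$ suffice to cover $D\times[M]$;
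\item \emph{$(C,\eta)$-obstructed} if there is a line $\Lambda$ such that any family of at most $CK$ sets of $\cS$ leaves at least an $\eta$ fraction of $\Lambda\times[M]$ uncovered.
\end{itemize}
A family of sets is \emph{$T$-bounded} if each set has at most $T$ elements and each element lies in at most $T$ sets. We apply the same word to an instance if $\cS$ has this property.

\begin{theorem}\label{tcover}
For all positive integers $C$ and $L$ there are constants $k>L$, $T$ and $\eta>0$ such that, among the $T$-bounded instances with this $k$ and with $M\ge2C$, it is $\Pi_2$-hard to distinguish the $L$-coverable ones from the $(C,\eta)$-obstructed ones.
\end{theorem}

\begin{theorem}\label{tmatrix}
Fix positive integers $C$, $T$ and $k>L:=20C$, and fix $\eta>0$. A $T$-bounded instance with $M\ge2C$ can be transformed in polynomial time into a rational matrix $A$ such that $\lindisc(A)\le9$ if the instance is $L$-coverable, and $\lindisc(A)>C$ if it is $(C,\eta)$-obstructed.
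\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Apply Theorem~\ref{tcover} with $L=20C$, and then Theorem~\ref{tmatrix}.
\end{proof}

The rest of this section proves Theorem~\ref{tmatrix}. Theorem~\ref{tcover} is proven in Section~\ref{scover}.

\subsection{A Single Row}\label{srow}

We begin with one row that expresses a covering condition. Writing sets as digit strings goes back to Karp \cite{Kar}, and offering all patterns on a set is taken from the reduction for codes in \cite{GMR}. In our situation, the columns must in addition be usable from any initial state.

Let $\cU$ be a $T'$-bounded family of subsets of $[N]$, and let $Q\ge 10T'6^{T'+1}+6$ be a multiple of $6$. For $S\in\cU$, $d\in\{0,\dots,5\}^S$ and $i\in[6]$, define $y^{d,i}\in\mathbb Z^S$ by
\[
y^{d,i}_e:=\begin{cases}d_e-6&\text{if } i\le d_e,\\ d_e&\text{otherwise.}\end{cases}
\]
This is the error of the rounding step of \cite{DF} in base $6$: the digit $d_e$ is rounded up in $d_e$ of the six classes. Consequently,
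\begin{equation}\label{ezero}
\sum_{i\in[6]}y^{d,i}=0 .
\end{equation}
For each triple $(S,d,i)$, the row has a \emph{digit column} of value $\sum_{e\in S}y^{d,i}_eQ^e$. We say that this column \emph{belongs to} $S$. Its absolute value is at most $Q^{N+1}$. Let $n_1$ be the number of digit columns. The row also has the following \emph{free columns}:
\begin{itemize}
\item $Q$ columns of value $1$,
\item $Q/6$ columns of value $6Q^e$ for each $e\in[N]$,
\item $2n_1$ columns of value $Q^{N+1}$.
\end{itemize}
Denote the sum of the values of all free columns by $F$.

\begin{lemma}\label{lrow}
\begin{enumerate}
\item[(a)] Let $\cU_0\subseteq\cU$ cover $[N]$, and let $\tau\in[0,F]$ be an integer. From any state of the digit columns, one can flip at most five columns of each set in $\cU_0$, and no other digit columns, so that the resulting change of the row sum plus the total value of some set of free columns equals $\tau$.
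\item[(b)] If the total value of a set of columns differs from $3\sum_{e\in[N]}Q^e$ by less than $Q$, then the sets to which its digit columns belong cover $[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We can write $\tau=\sum_{e=0}^{N+1}z_eQ^e$ with integers $0\le z_e\le Q$ for $e\le N$ and $0\le z_{N+1}\le2n_1$. Indeed, by induction on the number of digits, such sums fill an interval of integers, and the largest of them is $F$.

Assign each $e\in[N]$ to one set of $\cU_0$ containing it. For $S\in\cU_0$, put $d_e:=z_e\bmod 6$ if $e$ is assigned to $S$, and $d_e:=0$ for the other $e\in S$. If one of the six columns $(S,d,i)$ is off, switch it on. If all six are on, switch off those with $i\ge2$. By \eqref{ezero}, this has the effect of adding $y^{d,1}$. In both cases we add one of the vectors $y^{d,i}$, which vanishes on the elements not assigned to $S$.

Hence the total change is $\sum_{e\in[N]}y_eQ^e$, where $z_e-y_e$ is one of the two values $6\lfloor z_e/6\rfloor$ and $6\lceil z_e/6\rceil$. Both lie in $[0,Q]$. The free columns can therefore supply $(z_e-y_e)Q^e$ for each $e\in[N]$, as well as $z_0$ and $z_{N+1}Q^{N+1}$.

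(b) Collecting terms, we write the difference as $\sum_{e=0}^{N+1}z_eQ^e$. Here $0\le z_0\le Q$, the number $z_{N+1}$ is an integer, and $z_e=6n_e+y_e-3$ for $e\in[N]$, where $0\le 6n_e\le Q$ comes from the free columns and $y_e$ from the digit columns. Since $|y_e|\le5T'6^{T'+1}$, we have $|z_e|\le\frac32Q$ for all $e\le N$.

Suppose that $e$ is not covered. Then $y_e=0$, so $\sum_{e'\ge e}z_{e'}Q^{e'-e}\equiv3\pmod 6$. The terms with $e'\ge e$ thus contribute at least $3Q^e$ in absolute value. The others contribute at most $\frac32Q\cdot Q^e/(Q-1)\le2Q^e$. Hence the difference is at least $Q^e\ge Q$ in absolute value.
\end{proof}

\subsection{The Matrix}

We now give every group a second way of being covered. The vector $p$ will be able to close this way for all groups of a line, but never for more than $L$ groups at one position.

A \emph{block} is a set of $L+1$ groups at the same position. Choose $\lambda>0$ with $2^{k+1}\lambda^2<\eta$, and take a $\lambda$-expander on $[M]$ from Fact~\ref{fexp}. The new ground set consists of all triples $(j,i,\nu)$, where $j\in J$, $i\in[M]$, and $\nu$ assigns a neighbor of $i$ to each block containing $j$. The family $\cU$ has two kinds of sets.
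\begin{itemize}
\item For each $S\in\cS$, there is the \emph{main set} $\{(j,i,\nu)\mid(j,i)\in S\}$.
\item For each block $G$, each $j\in G$ and each $i'\in[M]$, there is the \emph{spare set} $\{(j,i,\nu)\mid\nu(G)=i'\}$. We say that it has \emph{type} $(G,j)$.
\end{itemize}
The family $\cU$ is $T'$-bounded for a constant $T'$. The $M$ spare sets of one type $(G,j)$ cover all triples of the group $j$. The next lemma shows that half of the spare sets of each type are of little use.

\begin{lemma}\label{lspare}
Let $j\in J$. Suppose that a subfamily of $\cU$ covers all triples of $j$ and contains at most $M/2$ spare sets of each type $(G,j)$. Then the sets of $\cS$ corresponding to its main sets leave fewer than $\eta M$ elements of $\{j\}\times[M]$ uncovered.
\end{lemma}

\begin{proof}
Let $Y_G\subseteq[M]$ index the chosen spare sets of type $(G,j)$. If all neighbors of $i$ lie in $Y_G$, then $W\mathbf 1_{Y_G}(i)-\E\mathbf 1_{Y_G}\ge\frac12$. By expansion, this holds for at most $2\lambda^2M$ indices $i$. There are at most $2^k$ blocks containing $j$. So for all but fewer than $\eta M$ indices $i$, there is a $\nu$ with $\nu(G)\notin Y_G$ for all $G$. The triple $(j,i,\nu)$ must then be covered by a main set.
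\end{proof}

Number the triples by $1,\dots,N$, and choose a constant $Q>C$ as in Section~\ref{srow}. The matrix $A$ has the digit columns and free columns of $\cU$, together with some \emph{helper columns}. Its rows are as follows, with all unspecified entries equal to zero.
\begin{itemize}
\item The \emph{long row} is the row of Section~\ref{srow}.
\item The \emph{budget row} has the entry $1/K$ in each digit column that belongs to a main set.
\item For each block $G$ and each $j\in G$, the row $(G,j)$ has the entry $2C/M$ in each digit column that belongs to a spare set of type $(G,j)$.
\end{itemize}
For each block $G$ and each unordered pair $\{j,j'\}\subseteq G$, there are two helper columns. Their entries in the rows $(G,j)$ and $(G,j')$ are $(1,1)$ and $(1,-1)$, respectively, for an arbitrary order of the pair.

The matrix has polynomially many entries, each with polynomially many bits. All rows other than the long one are called \emph{short}. Restricted to the short rows, every column has $\ell_1$ norm at most $2$.

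\begin{lemma}\label{lhelper}
For any state of the helper columns and any block $G$, there is a group $j_G\in G$ with the following property. For every real $a$ with $|a|\le L/2$, one can flip helper columns of $G$ so that the row $(G,j_G)$ changes by an amount within $1$ of $a$, and every other row changes by at most $1$.
\end{lemma}

\begin{proof}
Flipping the two helper columns of a pair $\{j,j'\}$ causes the changes $\pm(1,1)$ and $\pm(1,-1)$, with signs determined by the state. These two vectors differ in exactly one coordinate. If it is the coordinate of $j$, we say that $j$ \emph{yields} to $j'$. In this case we can change the row $(G,j)$ by either of $+1$ and $-1$, at the price of changing the row $(G,j')$ by $1$ in absolute value.

Yielding defines a tournament on the $L+1$ groups of $G$. Hence some group $j_G$ yields to at least $L/2$ others. Use $\lfloor|a|\rfloor$ of them, each once.
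\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmatrix}]
Assume first that the instance is $L$-coverable, and let $p$ be arbitrary. Let $\tau_0\in[0,F]$ be the contribution of the free columns to the long row of $Ap$. By Lemma~\ref{lonesided}, we can round the digit and helper columns with an error of at most $4$ in each short row. We can also prescribe the sign of the amount $\Delta$ that this rounding removes from the long row. We require $\Delta\ge0$ if $\tau_0\le F/2$, and $\Delta\le0$ otherwise. Since $|\Delta|\le n_1Q^{N+1}\le F/2$, we obtain $\tau_0+\Delta\in[0,F]$.

Choose the groups $j_G$ by Lemma~\ref{lhelper} for the rounded state. Let $D$ be the set of groups that are not of the form $j_G$ for any $G$. Then $D$ contains no block, so it is $L$-light. Cover the triples of $D$ by at most $K$ main sets. For each $j\notin D$, choose one block $G$ with $j_G=j$ and take all spare sets of type $(G,j)$. Together, these sets cover $[N]$.

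Apply Lemma~\ref{lrow}(a) to this cover and $\tau=\lfloor\tau_0+\Delta\rfloor$, and set the free columns accordingly. The error in the long row is now less than $1$. The budget row has changed by at most $5K/K=5$, so its error is at most $9$. In a block $G$, only the row $(G,j_G)$ has changed, and by at most $5M\cdot2C/M=L/2$. After compensating this change with Lemma~\ref{lhelper}, all rows of $G$ have an error of at most $5$. Thus $\lindisc(A)\le9$.

Now assume that the instance is $(C,\eta)$-obstructed, with line $\Lambda$. We define $p$ as follows. For each $e\in[N]$, one free column of value $6Q^e$ receives $\frac12$. A helper column receives $1$ if it has the entry $-1$ in a row $(G,j)$ with $j\in\Lambda$. All other columns receive $0$. A block contains at most one group of $\Lambda$. Therefore, for every $q\in\{0,1\}^n$ and $j\in\Lambda$, each helper column makes a nonnegative contribution to the row $(G,j)$ of $A(q-p)$.

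Suppose that $\|A(q-p)\|_\infty\le C$. Call a set of $\cU$ \emph{chosen} if one of its digit columns is on. By Lemma~\ref{lrow}(b) and $C<Q$, the chosen sets cover $[N]$. The budget row shows that at most $CK$ main sets are chosen. For $j\in\Lambda$, the row $(G,j)$ shows that at most $M/2$ spare sets of type $(G,j)$ are chosen. By Lemma~\ref{lspare}, at most $CK$ sets of $\cS$ then leave less than an $\eta$ fraction of $\Lambda\times[M]$ uncovered. This contradiction proves $\lindisc(A)>C$.
\end{proof}

\section{A Hard Covering Problem}\label{scover}

It remains to prove Theorem~\ref{tcover}. The proof combines three known techniques. The universally quantified variables are protected by a code, in the spirit of Umans' use of dispersers \cite{Uma}. Consistency is turned into covering as by Lund and Yannakakis \cite{LY}. The resulting test is a form of decodable PCP \cite{DH}, and we analyze it by a conditioning argument of the kind introduced by Feige and Kilian \cite{FK}.

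Given $C$ and $L$, put
\[
H:=128C,\qquad \beta:=\frac1{16H},\qquad \gamma:=\frac\beta8,\qquad \eta:=\frac{4^{-H}}8,\qquad r:=\Big\lceil\frac{4L}\gamma\Big\rceil .
\]
Let $k=2^b$ be a power of two with $k\ge r^2$, and identify $[k]$ with $\F_2^b$. Let $\kappa$ be the constant of Theorem~\ref{tpcpp} for $\varepsilon:=\beta/(8k)$. Finally, choose first $\ell$ and then $t$ so large that, with $\zeta:=(t-\ell)^{-1/2}$,
\begin{equation}\label{econst}
\Big(k+\frac1\kappa\Big)\Big(\frac8\ell+5\zeta\Big)<\frac\beta{64H^2},\qquad
(k+\ell)\zeta^2\le\frac1{16H^2},\qquad t\ge\frac{2k\ell}\beta .
\end{equation}
All these numbers depend on $C$ and $L$ only.

\subsection{Lines from Codewords}

Consider a sentence $\forall u\in\{0,1\}^n\;\exists z\;\theta(u,z)$. Let $\F$ be the smallest field of characteristic two with $|\F|>4nr/\gamma^2$. The positions are the pairs $(x,h)$, where $x\in\F$ and $h:\F\to\F_2^b$ is $\F_2$-linear. There are $|\F|^{b+1}$ of them. Let $f_u$ be the polynomial with coefficient vector $u$. It defines the line
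\[
\Lambda_u:=\big\{\big((x,h),\,h(f_u(x))\big)\;\big|\;(x,h)\in P\big\}.
\]

\begin{lemma}\label{llist}
Given an $L$-light $D\subseteq J$, one can compute in polynomial time a list of strings in $\{0,1\}^n$ that contains every $u$ with $|D\cap\Lambda_u|\ge\gamma|P|$.
\end{lemma}

\begin{proof}
Call $(x,y)\in\F^2$ \emph{popular} if $((x,h),h(y))\in D$ for at least a $\gamma/2$ fraction of all $h$. Suppose that $(x,y_1),\dots,(x,y_r)$ are distinct and popular. For each $h$, the number of $i$ with $((x,h),h(y_i))\in D$ is at most $L$ plus the number of pairs on which $h$ collides. A given pair collides with probability $1/k$. Averaging over $h$ yields $2L\le r\gamma/2\le L+\frac12$, which is false. Hence there are fewer than $r|\F|$ popular points.

If $|D\cap\Lambda_u|\ge\gamma|P|$, then the graph of $f_u$ contains at least $\gamma|\F|/2>\sqrt{nr|\F|}$ popular points. Now Theorem~\ref{tgs} applies.
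\end{proof}

Let $\Phi$ be a circuit whose first input is the indicator vector of a set $D\subseteq J$. It checks that $D$ is $L$-light and that its second input contains, for each $u$ on the list of Lemma~\ref{llist}, a string $z$ satisfying $\theta(u,z)$. Let $\Psi$ be the formula obtained from $\Phi$ by Theorem~\ref{tpcpp}. We regard each group as a variable of $\Psi$.

If the sentence is true, then every $L$-light set extends to a satisfying assignment of $\Psi$. If it is false, fix a $u$ for which no $z$ exists, and put $\Lambda:=\Lambda_u$. For an assignment $g$ to the variables of $\Psi$, let $\viol(g)$ be the fraction of violated clauses, and let $\ones(g)$ be the fraction of $j\in\Lambda$ with $g(j)=1$. Then
\begin{equation}\label{eones}
\ones(g)\le\frac\beta4+\frac{\viol(g)}\kappa\qquad\text{for all }g.
\end{equation}
This is clear if $\viol(g)\ge\kappa$. Otherwise, $g$ agrees with a valid set $D$ on all but at most $\varepsilon k|P|$ groups. Since $u$ is not on the list of $D$, we get $\ones(g)\le\gamma+\varepsilon k=\beta/4$.

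\subsection{The Set System}

A \emph{window} is a pair consisting of a clause of $\Psi$ and a group. It has four \emph{slots}, which hold the three variables of the clause (possibly with repetitions) and the group. A \emph{question} is a $t$-tuple $X=(X_1,\dots,X_t)$ of windows. We write $j_i$ for the group of $X_i$. A \emph{label} of $X$ specifies, separately for each $i$, an assignment to the variables of $X_i$ that satisfies its clause. There will be one set $S(X,a)$ for each question $X$ and each label $a$ of $X$. Let $K$ be the number of questions.

A \emph{selector} $\omega$ consists of a set $I\subseteq[t]$ of size $\ell$, an index $i_0\in[t]\setminus I$, and a slot for each $i\in I$. The \emph{core} of $(X,\omega)$ is $(I,i_0,v_I,j_{i_0})$, where $v_I=(v_i)_{i\in I}$ lists the variables in the selected slots. The \emph{pattern} of a label is the vector in $\{0,1\}^I$ of the values that it gives to these variables in the respective coordinates. The label is \emph{active} if it gives the value $1$ to $j_{i_0}$ in coordinate $i_0$.

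On each set of pairs $(X,\omega)$ with a common core, we place a $1/(4H^2)$-expander of a fixed degree. An \emph{element} consists of a pair $(X,\omega)$, an edge leading from it to a pair $(X',\omega')$, and a function $\varphi:\{0,1\}^I\to\{0,1\}$. Its group is $j_{i_0}$. It lies in
\begin{itemize}
\item $S(X,a)$ for each active label $a$ of $X$ whose pattern is mapped to $0$ by $\varphi$, and
\item $S(X',a')$ for each active label $a'$ of $X'$ whose pattern is mapped to $1$ by $\varphi$.
\end{itemize}
All groups have the same number $M\ge2^{2^\ell}\ge2C$ of elements. The numbers of selectors and of labels per question are bounded by constants, and so is the degree. Hence the instance is $T$-bounded for a constant $T$. It can be constructed in polynomial time.

\begin{lemma}\label{lyes}
If the sentence is true, then the instance is $L$-coverable.
\end{lemma}

\begin{proof}
Extend an $L$-light set $D$ to a satisfying assignment of $\Psi$. For each question, take the set of the label induced by this assignment. For an element whose group is in $D$, the labels of $X$ and $X'$ are both active and have the same pattern. So one of the two sets contains it.
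\end{proof}

\subsection{Decoding a Cover}

From now on, assume that the sentence is false. Assume also, for a contradiction, that at most $CK$ sets leave less than an $\eta$ fraction of $\Lambda\times[M]$ uncovered. Let $\cT(X)$ be the set of labels of $X$ that are used.

Call a label of $X$ \emph{rich} if there are at least $\beta t/k$ coordinates $i$ in which $j_i\in\Lambda$ and the label gives $j_i$ the value $1$. Call it \emph{good} if it is rich and belongs to $\cT(X)$, and $|\cT(X)|\le H$.

\begin{lemma}\label{lmatch}
For a uniformly random element of $\Lambda\times[M]$, with probability at least $\frac12$ the questions $X$ and $X'$ have good labels with the same pattern.
\end{lemma}

\begin{proof}
The pairs $(X,\omega)$ and $(X',\omega')$ are both uniform subject to $j_{i_0}\in\Lambda$. With respect to the uniform distribution on questions, $X$ has the density $\frac kt|\{i\mid j_i\in\Lambda\}|$. The second moment of this density is at most $1+k/t\le2$. At most a $C/H$ fraction of all questions have $|\cT(X)|>H$. By the Cauchy--Schwarz inequality, this event has probability at most $\sqrt{2C/H}=\frac18$ for our $X$.

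If $|\cT(X)|\le H$, then the labels in $\cT(X)$ that are not rich give the value $1$ to a group $j_i\in\Lambda$ in at most $H\beta t/k$ coordinates altogether. So the probability that $|\cT(X)|\le H$ and one of these labels is active is at most $H\beta=\frac1{16}$. The same two bounds hold for $X'$.

Finally, suppose that $\cT(X)$ and $\cT(X')$ have at most $H$ members each and contain no two active labels, one from each, with the same pattern. Then a random $\varphi$ leaves the element uncovered with probability at least $4^{-H}$. Hence this situation has probability at most $4^H\eta=\frac18$. The sum of all these probabilities is at most $\frac12$.
\end{proof}

We now work in the following probability space. Choose a question $X$ uniformly. Choose an \emph{answer} by taking each good label of $X$ with probability $1/H$, and give no answer with the remaining probability. Independently, choose a uniform slot in each coordinate $i$, and let $v_i$ be the variable in it.

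For $I\subseteq[t]$ with $|I|\le\ell$ and $\alpha\in\{0,1\}^I$, let $\cE$ be the event that there is an answer and that it gives $v_i$ the value $\alpha_i$ in coordinate $i$, for all $i\in I$. Put
\[
m:=\Pr(\cE\mid v_I),\qquad \pi_s:=\E\sum_\alpha m^2 ,
\]
where the expectation is over $v_I$ and a uniform set $I$ of size $s$. Note that $\sum_\alpha m\le1$.

For $i\notin I$, let $m_i(X_i)$, $m_i(v_i)$ and $m_i(j_i)$ denote the probability of $\cE$ conditioned on $v_I$ and on the indicated argument. Given $v_I$, the windows $X_i$ with $i\notin I$ are independent. So the functions $m_i(X_i)-m$ are mutually orthogonal projections of $\mathbf 1_\cE$. Bessel's inequality gives, for uniform $i\notin I$ and fixed $I$, $v_I$ and $\alpha$,
\begin{equation}\label{ebessel}
\E_i\,\E\,(m_i(X_i)-m)^2\le\zeta^2m .
\end{equation}
By Jensen's inequality, the same bound holds for $m_i(v_i)$ and $m_i(j_i)$. We split $m_i(v_i)=m_i^0(v_i)+m_i^1(v_i)$ according to the value that the answer gives to $v_i$ in coordinate $i$.

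\begin{lemma}\label{lstable}
There is an $s<\ell$ such that $\pi_s\ge1/(16H^2)$ and, for uniform $I$ of size $s$ and uniform $i\notin I$,
\[
\delta_s:=\E\sum_\alpha m_i^0(v_i)\,m_i^1(v_i)\le\frac1\ell .
\]
\end{lemma}

\begin{proof}
For a pair $(X,\omega)$, let $f_\alpha$ be the number of good labels of $X$ with pattern $\alpha$, divided by $H$. Then $\sum_\alpha f_\alpha\le1$. By Lemma~\ref{lmatch}, the expectation of $\sum_\alpha f_\alpha(X,\omega)f_\alpha(X',\omega')$ is at least $1/(2H^2)$.

Conditioned on the core, the mean of $f_\alpha$ is $m_{i_0}(j_{i_0})$. By expansion, the conditional expectation of the above sum is at most $\sum_\alpha m_{i_0}(j_{i_0})^2+1/(4H^2)$. Here $j_{i_0}$ is uniform in $\Lambda$, which is a $1/k$ fraction of $J$. Using $x^2\le2m^2+2(x-m)^2$ and \eqref{ebessel}, we obtain
\[
\frac1{4H^2}\le\E\sum_\alpha m_{i_0}(j_{i_0})^2\le2\pi_\ell+2k\zeta^2 .
\]
Next, adding a random coordinate to $I$ and using \eqref{ebessel} again, we find for all $s<\ell$ that
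\[
\pi_{s+1}=\E\sum_\alpha\big(m_i^0(v_i)^2+m_i^1(v_i)^2\big)=\E\sum_\alpha m_i(v_i)^2-2\delta_s\le\pi_s+\zeta^2-2\delta_s .
\]
Hence $\pi_s\ge1/(8H^2)-(k+\ell)\zeta^2\ge1/(16H^2)$ for all $s\le\ell$. Summing over $s$ also gives $2\sum_{s<\ell}\delta_s\le\pi_0+\ell\zeta^2\le2$, so one of the $\delta_s$ is at most $1/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tcover}]
In view of Lemma~\ref{lyes}, it only remains to derive the contradiction. Fix $s$ as in Lemma~\ref{lstable}. For given $I$, $v_I$, $\alpha$ and $i\notin I$, define an assignment $g_i$ by letting $g_i(v)$ be a bit $c$ that maximizes $m_i^c(v)$. Put
\[
\err_i:=\E_{v_i}\min_c m_i^c(v_i),\qquad \dev_i:=\E_{X_i}|m_i(X_i)-m|,\qquad \xi_i:=4\err_i+\dev_i .
\]
For each value of $v_i$, we have
\[
m\cdot\min_c m_i^c(v_i)\le2m_i^0(v_i)m_i^1(v_i)+|m-m_i(v_i)|\,m_i(v_i).
\]
Therefore \eqref{ebessel} and the Cauchy--Schwarz inequality yield $\E\sum_\alpha m\err_i\le2/\ell+\zeta$. They also yield $\E\sum_\alpha m\dev_i\le\zeta$. Together,
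\begin{equation}\label{exi}
\E\sum_\alpha m\,\xi_i\le\frac8\ell+5\zeta .
\end{equation}

In the following, probabilities are conditioned on $v_I$. The number $\err_i$ is the probability that $\cE$ holds and the answer disagrees with $g_i$ on the random slot of $X_i$. So the probability that $\cE$ holds and they disagree anywhere on $X_i$ is at most $4\err_i$. Moreover, for every set $B$ of windows, $\Pr(\cE,\,X_i\in B)$ differs from $m\Pr(X_i\in B)$ by at most $\dev_i$. Since the answer satisfies the clause of $X_i$, we conclude that
\begin{align*}
m\viol(g_i)&\le\xi_i,\\
\Pr(\cE,\ j_i\in\Lambda,\ \text{the answer gives $j_i$ the value $1$ in coordinate $i$})&\le\frac mk\ones(g_i)+\xi_i .
\end{align*}
Every answer is rich. Hence the average over $i\notin I$ of the last probability is at least $m(\beta/k-\ell/t)\ge m\beta/(2k)$. With \eqref{eones}, this gives
\[
\frac{m\beta}2\le\E_i\big(m\ones(g_i)+k\xi_i\big)\le\frac{m\beta}4+\Big(k+\frac1\kappa\Big)\E_i\,\xi_i .
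\]
We multiply by $m$, sum over $\alpha$, and average over $I$ and $v_I$. By Lemma~\ref{lstable} and \eqref{exi},
\[
\frac\beta{64H^2}\le\frac{\beta\pi_s}4\le\Big(k+\frac1\kappa\Big)\Big(\frac8\ell+5\zeta\Big),
\]
contrary to \eqref{econst}. Thus the instance is $(C,\eta)$-obstructed whenever the sentence is false.
\end{proof}

\section{Summary and Outlook}

We raised the factor within which linear discrepancy is known to be $\Pi_2$-hard to approximate from $9/8-\varepsilon$ to an arbitrary constant. Unless the polynomial hierarchy collapses, the Arthur--Merlin protocol for the covering radius therefore has no counterpart for linear discrepancy. The reason is visible in Lemma~\ref{lhelper}. On the boundary of the cube, the vector $p$ decides in which direction each column can be moved, and a lattice offers no such choice.

Two questions remain. The long row of our matrix has entries of exponential size, although of polynomial bit length. We do not know whether Theorem~\ref{tmain} holds for incidence matrices of hypergraphs. Second, our reduction runs in polynomial time only for fixed $C$. It would be interesting to know whether the problem remains $\Pi_2$-hard for a factor that is a power of the number of columns.

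\end{document}
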